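\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools,mathrsfs,bbm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfN}{{\sf N}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\M}{\mathscr M}
\newcommand{\WW}{\mathbb W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Leb}{\mathscr L^1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness of preduals of metric Sobolev and Dirichlet spaces}
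\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Sobolev space \(W^{1,p}(\X)\) of an arbitrary metric measure space has a strongly unique isometric predual for every \(p\in(1,\infty)\). This answers a question of Ambrosio, Ikonen, Lu\v{c}i\'{c} and Pasqualetto. More precisely, there is only one contractive projection from the bidual onto \(W^{1,p}(\X)\), whichever monotone norm is used to combine \(\|f\|_{L^p}\) and \(\||Df|\|_{L^p}\). The same holds for the homogeneous Dirichlet space as soon as it is complete. For \(p=1\), the Sobolev space has an isometric predual exactly when the measure is purely atomic. The proof uses a rigidity theorem: if all bounded multiples of \(\d f\) are exact, then the cotangent module is one-dimensional where \(\d f\neq 0\).
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General overview}
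Let \((\X,\sfd)\) be a complete and separable metric space, and let \(\mm\) be a Borel measure that is finite on bounded sets. Even for \(p\in(1,\infty)\), the Sobolev space \(W^{1,p}(\X)\) can fail to be reflexive \cite[Proposition 44]{ACD}. Nevertheless, it is always a dual space. Ambrosio and Savar\'e \cite{AS} proved this for finite measures. Ambrosio, Ikonen, Lu\v{c}i\'{c} and Pasqualetto \cite[Theorem 6.13]{AILP2} proved it in general, by exhibiting an isometric predual \(W^{-1,q}_{pd}(\X)\) inside the dual of \(W^{1,p}(\X)\). They left open whether the predual is unique \cite[Section 7]{AILP2}.

We settle the existence and uniqueness of isometric preduals for all \(p\in[1,\infty)\), with no further assumption on \((\X,\sfd,\mm)\).
\begin{itemize}
\item[1)] For \(p\in(1,\infty)\), the space \(W^{-1,q}_{pd}(\X)\) is the \textbf{strongly unique predual} of \(W^{1,p}(\X)\). In fact, there is exactly one contractive projection from \(W^{1,p}(\X)''\) onto \(W^{1,p}(\X)\) (Theorem \ref{thm:Sob}).
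\item[2)] For \(p\in(1,\infty)\), the \textbf{Dirichlet space} \(D^{1,p}(\X)\) has a predual if and only if it is complete, and then the same uniqueness statements hold (Theorem \ref{thm:Dir}).
\item[3)] \(W^{1,1}(\X)\) has an isometric predual if and only if \(\mm\) is \textbf{purely atomic}. In that case the predual is unique if and only if there are finitely many atoms (Theorem \ref{thm:p=1}).
\item[4)] \textbf{Isomorphic preduals} of \(W^{1,p}(\X)\) need not be isomorphic to each other (Proposition \ref{prop:example}).
\end{itemize}
Uniqueness of the predual depends on the norm, and several norms on \(W^{1,p}(\X)\) are in use. We therefore prove 1) and 3) for every norm of the form \(\sfN(\|f\|_{L^p(\mm)},\||Df|\|_{L^p(\mm)})\), with \(\sfN\) a monotone norm on \(\R^2\). This covers the \(p\)-sum used in \cite{AILP2}, the sum used in \cite{HKST}, and the maximum.

The closest uniqueness results that we know concern Lipschitz spaces. Weaver \cite{Wea} treated the space of bounded Lipschitz functions, and Aliaga, C\'uth and Vico \cite{ACV} recently treated the homogeneous space \({\rm Lip}_0\). Items 1) and 2) are the Sobolev counterparts of these theorems, with different proofs. The classical criteria based on the Radon--Nikod\'ym property or on \(L\)-embeddedness \cite{God,Pfi} do not apply in our generality; see Remark \ref{rmk:criteria}. Further references and credits are given in Section \ref{sec:notes}.

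\subsection{Contents of this work}
\subsubsection*{Contractive projections}
For \(p\in(1,\infty)\), the bidual of the Sobolev space splits as
\[
W^{1,p}(\X)''=W^{1,p}(\X)\oplus\ZZ,
\]
where \(\ZZ\) consists of the weak\(^*\) limits of bounded nets that tend to zero in \(L^p(\mm)\). We must show that every contractive projection \(P\) onto \(W^{1,p}(\X)\) vanishes on \(\ZZ\). An element \(z\in\ZZ\) can be multiplied by Lipschitz functions. This leads to a family of Sobolev functions \(F_\phi=P(\phi z)\), which extends by continuity to all \(\phi\in L^\infty(\mm)\).

\subsubsection*{Oscillations and locality}
In Section \ref{sec:osc} we construct small Sobolev functions whose differentials oscillate between prescribed \(1\)-forms. In Section \ref{sec:proj} we test the contractivity of \(P\) with them and obtain the
\[
\textbf{locality identity}\quad\d F_\phi=\phi\,\d F_1\quad\text{for every }\phi\in L^\infty(\mm).
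\]
When \(p=2\), this test gives no information on the largest Hilbertian summand of the cotangent module, and that summand needs a separate argument.

\subsubsection*{Modules of exact forms}
By locality, every bounded multiple of \(\d F_1\) is exact. On a manifold, taking the curl shows that this forces \(\d F_1=0\) or dimension one. No curl is available here, but in Section \ref{sec:exact} we reach the same conclusion using test plans and Wiener's lemma (Theorem \ref{thm:exact}). A one-dimensional module is reflexive, so \(z\) carries no energy on \(\{|DF_1|>0\}\). From this we deduce that \(Pz=0\). The results 1)--4) are then proved in Section \ref{sec:main}.

\section{Preliminaries}
A \textbf{metric measure space} \((\X,\sfd,\mm)\) as in the introduction is fixed throughout. Except in Section \ref{ss:p=1}, we assume \(p\in(1,\infty)\), and \(q\) is the conjugate exponent. Banach spaces are real. A prime denotes the dual, and each Banach space is regarded as a subspace of its bidual.

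\subsection{Preduals and projections}\label{ss:preduals}
\begin{definition}[Strongly unique predual]
A \textbf{concrete predual} of a Banach space \(\WW\) is a closed subspace \(\mathbb Y\subseteq\WW'\) such that the evaluation map \(\WW\to\mathbb Y'\) is a surjective isometry. If there is exactly one, we call it the \textbf{strongly unique predual} of \(\WW\).
\end{definition}

If \(T\colon\WW\to\mathbb B'\) is a surjective linear isometry, then its adjoint maps the Banach space \(\mathbb B\) isometrically onto a concrete predual of \(\WW\). Hence strong uniqueness implies that all isometric preduals of \(\WW\) are isometric to each other, and that every such \(T\) is weakly\(^*\) continuous.

A concrete predual \(\mathbb Y\) gives a splitting \(\WW''=\WW\oplus\mathbb Y^\perp\). The associated projection onto \(\WW\) is the restriction map \(\WW''\to\mathbb Y'\), so it is \textbf{contractive}, i.e.\ of norm at most \(1\). Since \(\mathbb Y^\perp\) determines \(\mathbb Y\), distinct concrete preduals give distinct contractive projections.

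\begin{remark}\label{rmk:Mazur}{\rm
We use Mazur's lemma in the following form. For Banach spaces \(\WW\) and \(\mathbb B\), a convex subset of \(\WW''\times\mathbb B\) has the same closure in the topologies weak\(^*\times\)weak and weak\(^*\times\)norm. Indeed, these locally convex topologies have the same continuous linear functionals.
}\end{remark}

\subsection{Sobolev and Dirichlet spaces}
We follow the notation of \cite{AILP2}. The space \(D^{1,p}_\mm(\X)\) consists of those \(f\in L^0(\mm)\) having a representative with a \(p\)-integrable weak \(p\)-upper gradient, and \(|Df|\) is the minimal such gradient. The \textbf{Sobolev space} is \(W^{1,p}(\X)=D^{1,p}_\mm(\X)\cap L^p(\mm)\). The \textbf{Dirichlet space} \(D^{1,p}(\X)\) is the quotient of \(D^{1,p}_\mm(\X)\) by \(\{f:|Df|=0\}\), normed by \(\||Df|\|_{L^p(\mm)}\). We give \(L^0(\mm)\) the topology of convergence in measure with respect to a finite measure \(\tilde\mm\) equivalent to \(\mm\). The boundedly-supported Lipschitz functions form the space \(\LIP_{bs}(\X)\).

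We write \(\M\coloneqq L^p(T^*\X)\) for the \textbf{cotangent module} \cite{Gig}, and call its elements \textbf{forms}. The symbol \(\|\cdot\|_p\) denotes the norm of both \(L^p(\mm)\) and \(\M\). A form is \textbf{exact} if it equals \(\d f\) for some \(f\in D^{1,p}_\mm(\X)\). We need the following facts from \cite[Sections 2.5 and 4.1]{AILP2}; the first two also hold for \(p=1\).
\begin{itemize}
\item[(S1)] \(\M\) is an \(L^p(\mm)\)-Banach \(L^\infty(\mm)\)-module, \(\d\) is linear, and \(|\d f|=|Df|\). The forms \(\sum_{i=1}^k\1_{E_i}\d f_i\), with \((E_i)_i\) a Borel partition and \(f_i\in W^{1,p}(\X)\), are dense in \(\M\).
\item[(S2)] The differential is local, obeys the chain rule under Lipschitz maps \(\R\to\R\), and obeys the Leibniz rule for bounded functions. If \(\Leb(B)=0\), then \(|Df|=0\) a.e.\ on \(f^{-1}(B)\).
\item[(S3)] If \(f_n\in D^{1,p}_\mm(\X)\), \(f_n\to f\) in \(L^0(\mm)\), and \(|Df_n|\leq g_n\) with \(g_n\rightharpoonup g\) in \(L^p(\mm)\), then \(f\in D^{1,p}_\mm(\X)\) and \(|Df|\leq g\).
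\end{itemize}
In \cite{AILP2}, the closure property (S3) is stated for Sobolev functions. The version above follows by applying it to cut-offs of truncations and then using the last lemma of \cite[Section 2.5]{AILP2}.

By (S2) and truncation, multiplication by \(\phi\in\LIP_{bs}(\X)\) is bounded on \(W^{1,p}(\X)\), with
\begin{equation}\label{eq:Leibniz}
|\d(\phi u)-\phi\,\d u|\leq{\rm Lip}(\phi)|u|.
\end{equation}
By (S1) and (S2), all forms vanish outside the set
\[
\X_0\coloneqq\{x\in\X\;|\;\mm(\{x\})=0\},
\]
on which \(\mm\) is non-atomic.

\begin{definition}[Monotone Sobolev norms]\label{def:norms}
A norm \(\sfN\) on \(\R^2\) is \textbf{monotone} if it is non-decreasing in each variable on \([0,\infty)^2\). We denote by \(W^{1,p}_\sfN(\X)\) the Sobolev space with the norm \(\sfN(\|f\|_p,\|\d f\|_p)\).
\end{definition}

All these norms are equivalent to the standard norm \((\|f\|_p^p+\|\d f\|_p^p)^{1/p}\). For \(g\in L^q(\mm)\), put \(L_g(f)\coloneqq\int fg\,\d\mm\).

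\begin{theorem}[{\cite[Corollary 6.9 and Theorem 6.13]{AILP2}}]\label{thm:existence}
The closure \(W^{-1,q}_{pd}(\X)\) of \(\{L_g:g\in L^q(\mm)\}\) in \(W^{1,p}(\X)'\) is a concrete predual of \(W^{1,p}(\X)\) with the standard norm.
\end{theorem}

We set \(\ZZ\coloneqq W^{-1,q}_{pd}(\X)^\perp\), so that \(W^{1,p}(\X)''=W^{1,p}(\X)\oplus\ZZ\). Next we record two consequences of (S3).

\begin{lemma}[Lower semicontinuity]\label{lem:lsc}
Let \(\omega\in\M\), and let \((h_\alpha)_\alpha\subseteq W^{1,p}(\X)\) be a net with \(\|h_\alpha\|_p\to 0\). Then \(\|\omega\|_p\leq\liminf_\alpha\|\omega+\d h_\alpha\|_p\).
\end{lemma}
\begin{proof}
It suffices to consider \(\omega=\sum_{i=1}^k\1_{E_i}\d f_i\) as in (S1), and a sequence \((h_n)_n\) along which \(\|\omega+\d h_n\|_p\) has a finite limit. Along a subsequence, \(|D(f_i+h_n)|\rightharpoonup g_i\) in \(L^p(\mm)\) for each \(i\), and \(g_i\geq|Df_i|\) by (S3). Thus \(|\omega+\d h_n|\rightharpoonup\sum_i\1_{E_i}g_i\geq|\omega|\), which gives the claim.
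\end{proof}

\begin{lemma}[Choice of primitives]\label{lem:primitives}
Let \(\mathbb B\) be a Banach space and \(T\colon\mathbb B\to\M\) a bounded linear operator whose values are exact. Let \(\nu\ll\mm\) be a finite measure and \(\varepsilon>0\). Then there is \(R>0\) such that, whenever \(\|b\|_{\mathbb B}\leq 1\), we can write \(Tb=\d g\) with \(g\in D^{1,p}_\mm(\X)\) and \(\nu(\{|g|\geq R\})\leq\varepsilon\).
\end{lemma}
\begin{proof}
Suppose that \(g_n\to g\) in \(L^0(\mm)\) and \(\d g_n\to\omega\) in \(\M\). By (S3), we have \(g\in D^{1,p}_\mm(\X)\) and \(|D(g-g_k)|\leq|\omega-\d g_k|\) for every \(k\), so \(\d g=\omega\). Therefore \(\{(b,g):\d g=Tb\}\) is a closed subspace of the completely metrisable topological vector space \(\mathbb B\times L^0(\mm)\). Its projection to \(\mathbb B\) is surjective, hence open by the open mapping theorem. Since \(\{g:\nu(\{|g|\geq 1\})\leq\varepsilon\}\) is a neighbourhood of \(0\) in \(L^0(\mm)\), the claim follows by scaling.
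\end{proof}

\subsection{Test plans}
A \textbf{test plan} is a Borel probability measure \(\ppi\) on \(C([0,1];\X)\), concentrated on absolutely continuous curves, such that \(\int\!\!\int_0^1|\dot\gamma_t|^q\,\d t\,\d\ppi(\gamma)<\infty\) and \((\e_t)_\#\ppi\leq C\mm\) for some \(C\) and all \(t\). Here \(\e_t(\gamma)=\e(\gamma,t)\coloneqq\gamma_t\).

When composing \(f\in D^{1,p}_\mm(\X)\) with curves, we always use a real-valued Borel representative that has a weak \(p\)-upper gradient. One exists because \(\arctan f\) has a quasicontinuous Newtonian representative, which agrees with a Borel function outside a set of zero capacity \cite[Section 3]{AILP2}. The equivalence between the definitions of \(|Df|\) by modulus and by test plans (see \cite{AGS} and \cite[Theorem 7.1]{AILP1}) gives the following.
\begin{itemize}
\item[(T1)] For every test plan \(\ppi\) and \(\ppi\)-a.e.\ \(\gamma\), the function \(f\circ\gamma\) is absolutely continuous, and \(|(f\circ\gamma)'(t)|\leq|Df|(\gamma_t)|\dot\gamma_t|\) for a.e.\ \(t\).
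\item[(T2)] Let \(A\subseteq\X\) be Borel and \(g\in L^p(\mm)^+\). Suppose that, for every test plan \(\ppi\), we have \(|(f\circ\gamma)'(t)|\leq g(\gamma_t)|\dot\gamma_t|\) for \((\ppi\otimes\Leb)\)-a.e.\ \((\gamma,t)\in\e^{-1}(A)\). Then \(|Df|\leq g\) a.e.\ on \(A\).
\end{itemize}
For Sobolev functions, (T2) is the minimality of \(|Df|\), tested with \(\1_Ag+\1_{\X\setminus A}|Df|\). It extends to Dirichlet functions by truncation, cut-off and locality. Applying (T1) to \(g-cf\) for all \(c\in\mathbb Q\), we also obtain:
\begin{itemize}
\item[(T3)] If \(\d g=\phi\,\d f\) with \(\phi\) bounded and Borel, then \((g\circ\gamma)'(t)=\phi(\gamma_t)(f\circ\gamma)'(t)\) for \((\ppi\otimes\Leb)\)-a.e.\ \((\gamma,t)\), for every test plan \(\ppi\).
\end{itemize}

\section{Oscillations in the cotangent module}\label{sec:osc}
\subsection{Oscillating differentials}
\begin{lemma}\label{lem:osc}
For every \(\omega\in\M\) there are \(h_n\in W^{1,p}(\X)\) and Borel functions \(\theta_n\colon\X\to\{-1,1\}\) such that
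\[
\|h_n\|_p\to 0,\qquad\|\d h_n-\theta_n\omega\|_p\to 0,\qquad\int_{\X_0}\theta_n g\,\d\mm\to 0\quad\text{for every }g\in L^1(\mm).
\]
\end{lemma}
\begin{proof}
Suppose first that \(\omega=\sum_{i=1}^k\chi_i\,\d f_i\), where \(f_i\in W^{1,p}(\X)\) and the functions \(\chi_i\in\LIP_{bs}(\X)\) have pairwise disjoint supports. Let \(s_n(t)\coloneqq{\rm dist}(t,\frac1n\mathbb Z)\), and let \(s_n'\) be its right derivative. Define \(h_n\coloneqq\sum_i\chi_i\,(s_n\circ f_i)\), and put
\[
\theta_n\coloneqq s_n'\circ f_i\quad\text{on }E_i\coloneqq\{\chi_i\neq 0\}\cap\{|Df_i|>0\}.
\]
Outside \(\bigcup_iE_i\), let \(\theta_n\) agree with any sequence of signs that is weakly\(^*\) null in \(L^\infty(\mm|_{\X_0})\); one exists since \(\mm|_{\X_0}\) is non-atomic. Then \(\|h_n\|_p\to 0\) and \(\d h_n-\theta_n\omega=\sum_i(s_n\circ f_i)\,\d\chi_i\to 0\). For \(g\in L^1(\mm)\), the measure \((f_i)_\#(g\1_{E_i}\mm)\) is absolutely continuous by (S2). As \(s_n'\) is weakly\(^*\) null in \(L^\infty(\R)\), we get \(\int_{E_i}\theta_ng\,\d\mm\to 0\).

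Forms of this type are dense in \(\M\), by (S1) and the inner regularity of \(\mm\). Since \(L^1(\mm)\) is separable, a diagonal argument gives the general case.
\end{proof}

We call \(I\colon\M\to\R\) a \textbf{local functional} if \(I(\omega)=\int\Psi(\omega)\,\d\mm\), where \(\Psi\colon\M\to L^1(\mm)\) is uniformly continuous on bounded sets and \(\1_E\Psi(\omega)=\1_E\Psi(\omega')\) whenever \(\1_E\omega=\1_E\omega'\). Translates of local functionals are local.

\begin{corollary}\label{cor:osc}
Let \(\xi,\eta\in\M\), and let finitely many local functionals be given. Then there are \(h_n\in W^{1,p}(\X)\) with \(\|h_n\|_p\to 0\) such that each of these functionals \(I\) satisfies
\[
I(\d h_n)\to\tfrac12I(-\xi)+\tfrac14I(\xi+\eta)+\tfrac14I(\xi-\eta).
\]
\end{corollary}
\begin{proof}
Let \((\theta_n)_n\) be signs as in Lemma \ref{lem:osc}. For any \(\omega_+,\omega_-\in\M\), the function \(\Psi(\omega_+)-\Psi(\omega_-)\) vanishes outside \(\X_0\). Hence
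\begin{equation}\label{eq:average}
I\big(\1_{\{\theta_n=1\}}\omega_++\1_{\{\theta_n=-1\}}\omega_-\big)=\sum_\pm\int\frac{1\pm\theta_n}{2}\Psi(\omega_\pm)\,\d\mm\to\frac{I(\omega_+)+I(\omega_-)}{2}.
\end{equation}
Apply Lemma \ref{lem:osc} to \(\xi\), obtaining functions \(k_n\) and signs \(\theta_n\). For fixed \(n\), apply it to \(\eta_n\coloneqq\1_{\{\theta_n=1\}}\eta\), obtaining functions \(k_{n,l}\). By \eqref{eq:average} and uniform continuity,
\[
\lim_{l}I(\d k_n+\d k_{n,l})=\frac12\sum_\pm I(\d k_n\pm\eta_n),\qquad\lim_nI(\d k_n\pm\eta_n)=\frac{I(\xi\pm\eta)+I(-\xi)}{2}.
\]
Take \(h_n\coloneqq k_n+k_{n,l(n)}\) with \(l(n)\) large enough.
\end{proof}

\subsection{The Hilbertian summand}
\begin{definition}[Hilbertian summand]\label{def:H}
If \(p=2\), let \(\mathscr H\) be the set of all \(\zeta\in\M\) for which \(\omega\mapsto\|\omega+\zeta\|_2^2-\|\omega\|_2^2\) is affine on \(\M\). If \(p\neq 2\), let \(\mathscr H\coloneqq\{0\}\).
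\end{definition}

For \(p=2\), \(\omega\in\M\) and \(\zeta\in\mathscr H\), we define \(\langle\omega,\zeta\rangle\), which is linear in \(\omega\), by
\begin{equation}\label{eq:pairing}
\|\omega+\zeta\|_2^2=\|\omega\|_2^2+2\langle\omega,\zeta\rangle+\|\zeta\|_2^2.
\end{equation}

\begin{lemma}\label{lem:Q}
\(\mathscr H\) is a Hilbert space. There is an \(L^\infty(\mm)\)-linear projection \(Q\) from \(\M\) onto \(\mathscr H\) such that, writing \(Q^\perp\omega\coloneqq\omega-Q\omega\),
\[
|\omega|^p=|Q\omega|^p+|Q^\perp\omega|^p\quad\text{for every }\omega\in\M.
\]
If \(p=2\), then also \(\langle\omega,\zeta\rangle=\langle Q\omega,\zeta\rangle\) for all \(\zeta\in\mathscr H\).
\end{lemma}
\begin{proof}
Only \(p=2\) needs a proof. Telescoping shows that \(\mathscr H\) is stable under sums and that \(\langle\omega,\cdot\rangle\) is additive. Rescaling \(\omega\) shows that \(\mathscr H\) is stable under scalar multiples and that \(\langle\omega,\cdot\rangle\) is homogeneous. Pointwise limits of affine maps are affine, so \(\mathscr H\) is closed. The triangle inequality gives \(|\langle\omega,\zeta\rangle|\leq\|\omega\|_2\|\zeta\|_2\). On \(\mathscr H\), the pairing is symmetric and \(\langle\zeta,\zeta\rangle=\|\zeta\|_2^2\), so \(\mathscr H\) is a Hilbert space.

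Let \(Q\omega\in\mathscr H\) be the Riesz representative of \(\langle\omega,\cdot\rangle\). Then \(Q\) is a linear projection, and \eqref{eq:pairing} yields \(\|\omega\|_2^2=\|Q\omega\|_2^2+\|Q^\perp\omega\|_2^2\). For \(E\) Borel and \(\zeta\in\mathscr H\), we have
\[
\|\omega+\1_E\zeta\|_2^2-\|\omega\|_2^2=\|\1_E\omega+\zeta\|_2^2-\|\1_E\omega\|_2^2-\|\1_{\X\setminus E}\zeta\|_2^2.
\]
Thus \(\1_E\zeta\in\mathscr H\) and \(\langle\omega,\1_E\zeta\rangle=\langle\1_E\omega,\zeta\rangle\). It follows that \(Q\) commutes with every \(\1_E\). This gives both the \(L^\infty(\mm)\)-linearity and the pointwise identity.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let \(\zeta\in\M\), and set \(\Delta(\omega)\coloneqq\lim_{t\searrow 0}t^{-1}(\|\omega+t\zeta\|_p^p-\|\omega\|_p^p)\). If
\begin{equation}\label{eq:three}
2\Delta(-\xi)+\Delta(\xi+\eta)+\Delta(\xi-\eta)\leq 0\quad\text{for all }\xi,\eta\in\M,
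\end{equation}
then \(\zeta\in\mathscr H\).
\end{lemma}
\begin{proof}
By convexity, the limit exists and \(\Delta(\xi)+\Delta(-\xi)\geq 0\). Taking \(\eta=0\) in \eqref{eq:three}, we see that \(\Delta\) is odd. Applying \eqref{eq:three} to \((\xi,\eta)\) and \((-\xi,-\eta)\) then gives \(\Delta(\xi+\eta)+\Delta(\xi-\eta)=2\Delta(\xi)\), so \(\Delta\) is additive. On the other hand, \(\Delta\) is positively \((p-1)\)-homogeneous and \(\Delta(\zeta)=p\|\zeta\|_p^p\).

If \(p\neq 2\), the identity \(2\Delta(\zeta)=\Delta(2\zeta)=2^{p-1}\Delta(\zeta)\) forces \(\zeta=0\). If \(p=2\), then \(\Delta\) is linear, and
\[
\|\omega+\zeta\|_2^2-\|\omega\|_2^2=\int_0^1\Delta(\omega+t\zeta)\,\d t=\Delta(\omega)+\|\zeta\|_2^2
\]
is affine in \(\omega\).
\end{proof}

\section{Modules of exact forms}\label{sec:exact}
In the plane, the forms \(e^{{\rm i}nx_2}\,\d x_1\) cannot be exact. A primitive would be \(1\)-Lipschitz along vertical lines, while its increment along horizontal segments would oscillate rapidly in \(x_2\). We adapt this argument to two families of curves. The difficulty is that the horizontal curves need not form a foliation, so no function plays the role of \(x_2\). We build a substitute out of the primitives given by the hypothesis.

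\begin{theorem}[Exact modules are one-dimensional]\label{thm:exact}
Let \(f\in D^{1,p}_\mm(\X)\), and assume that \(\phi\,\d f\) is exact for every \(\phi\in L^\infty(\mm)\). Then
\[
\1_{\{|Df|>0\}}\M={\rm cl}_\M\{\phi\,\d f\;|\;\phi\in L^\infty(\mm)\}.
\]
In particular, \(\1_{\{|Df|>0\}}\M\) is isometric to \(L^p(|Df|^p\mm)\), and so it is reflexive.
\end{theorem}
\begin{proof}
We argue by contradiction.

\textbf{Step 1: horizontal curves.} By (S1), there is \(u\in W^{1,p}(\X)\) such that \(\1_{\{|Df|>0\}}\d u\) is not in the above closure. Every finite minimum of the functions \(|D(u-cf)|\), \(c\in\mathbb Q\), equals \(|\d u-\phi\,\d f|\) for a simple function \(\phi\). By dominated convergence, \(\inf_{c\in\mathbb Q}|D(u-cf)|\) therefore cannot vanish a.e.\ on \(\{|Df|>0\}\). After multiplying \(u\) by a large integer, we find a Borel set \(A\) with \(\mm(A)>0\) and
\begin{equation}\label{eq:indep}
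|D(u-cf)|>2|Df|>0\quad\text{on }A,\text{ for every }c\in\mathbb Q.
\end{equation}
This property persists if we replace \(f\) by \(-f\), or \(u\) by the Dirichlet function \(u-cf\) with \(c\in\mathbb Q\).

By (T2), there is a test plan \(\ppi\) such that \((f\circ\gamma)'(t)\neq 0\) on a subset of \(\e^{-1}(A)\) of positive \((\ppi\otimes\Leb)\)-measure. After the above replacements, we may assume that \(|(u\circ\gamma)'(t)|<(f\circ\gamma)'(t)\) on such a subset. For each of its points \((\gamma,t)\), there are a rational \(\delta>0\) and a neighbourhood \(I\) of \(t\) in \([0,1]\), an interval with rational endpoints, such that
\begin{equation}\label{eq:cone}
\gamma_t\in A,\qquad\frac{f(\gamma_r)-f(\gamma_t)}{r-t}\geq\max\bigg\{\delta,\bigg|\frac{u(\gamma_r)-u(\gamma_t)}{r-t}\bigg|\bigg\}\quad\text{for all }r\in I\setminus\{t\}.
\end{equation}
Fix \(\delta\) and \(I\) such that the set \(\mathcal G\) of pairs \((\gamma,t)\) with \(t\in I\) satisfying \eqref{eq:cone} has positive measure. Then \(\int\Leb(\{t:(\gamma,t)\in\mathcal G\})^3\,\d\ppi(\gamma)>0\). By Fubini's theorem, there are times \(t_0<t_*<t_1\) in \(I\) and a Borel set \(\Gamma\) with \(\ppi(\Gamma)>0\) such that \eqref{eq:cone} holds for all \(\gamma\in\Gamma\) and \(t\in\{t_0,t_*,t_1\}\).

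Put \(\kappa\coloneqq\frac\delta4\min\{t_1-t_*,t_*-t_0\}\). We shrink \(\Gamma\) twice, keeping its measure positive. First, we choose \(\tau\in(0,\kappa/\delta)\) such that \(|f(\gamma_r)-f(\gamma_{t_*})|\leq\kappa\) whenever \(\gamma\in\Gamma\) and \(|r-t_*|\leq\tau\). Second, setting \(\varepsilon\coloneqq\delta\tau/2<\kappa/2\), we choose \(y\in\R\) such that \(|f(\gamma_{t_*})-y|<\varepsilon\) for all \(\gamma\in\Gamma\). For \(\gamma\in\Gamma\) and \(r\in[t_0,t_1]\), we now have
\begin{gather}
f(\gamma_{t_0})<y-3\kappa,\qquad f(\gamma_{t_1})>y+3\kappa,\label{eq:ends}\\
|f(\gamma_r)-y|<\varepsilon\quad\Longrightarrow\quad|r-t_*|\leq\tau\quad\Longrightarrow\quad|f(\gamma_r)-y|<2\kappa.\label{eq:middle}
\end{gather}

\textbf{Step 2: oscillating primitives.} Set
\[
\Phi\coloneqq(f,u)\colon\X\to\R^2,\qquad U\coloneqq\{x\in\R^2\;|\;|x_1-y|>2\kappa\}.
\]
Choose a dense sequence \((\psi_k)_k\) in \(C_0(U)\), and extend its members by zero. By hypothesis, there are \(w_k\in D^{1,p}_\mm(\X)\) with \(\d w_k=(\psi_k\circ\Phi)\,\d f\). Let \(\Xi\colon\X\to\mathbb S^1\subseteq\mathbb C\) be the composition of \((w_k)_k\colon\X\to\R^\N\) with a Borel injection \(\R^\N\to\mathbb S^1\).

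Apply Lemma \ref{lem:primitives} to the operator \(\phi\mapsto\phi\,\d f\) on \(L^\infty(\mm)\), separately for real and imaginary parts. We obtain \(R>0\) and complex-valued Dirichlet functions \(g_n\), \(n\in\N\), such that
\begin{equation}\label{eq:gn}
\d g_n=\Xi^n\,\1_{\{|f-y|<\varepsilon\}}\d f,\qquad\sum_{i=0}^1\ppi\big(\{\gamma:|g_n(\gamma_{t_i})|>R\}\big)\leq\frac{\ppi(\Gamma)}{2}.
\end{equation}
Call a curve \emph{regular} if \(f\), \(u\), all \(w_k\) and all \(g_n\) are absolutely continuous along it, and the derivatives of \(w_k\) and \(g_n\) along it are as in (T3). Every test plan is concentrated on regular curves, and we discard the other curves from \(\Gamma\).

Let \(\gamma\in\Gamma\). By \eqref{eq:middle}, every \(w_k\circ\gamma\) is constant on \([t_*-\tau,t_*+\tau]\). Hence \(\Xi\circ\gamma\) equals \(\xi(\gamma)\coloneqq\Xi(\gamma_{t_*})\) on that interval. By \eqref{eq:middle} and \eqref{eq:ends},
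\begin{equation}\label{eq:increment}
g_n(\gamma_{t_1})-g_n(\gamma_{t_0})=\xi(\gamma)^n\int_{t_0}^{t_1}\1_{(y-\varepsilon,y+\varepsilon)}(f(\gamma_r))\,(f\circ\gamma)'(r)\,\d r=2\varepsilon\,\xi(\gamma)^n.
\end{equation}
Let \(\Pi\) be the nearest-point projection of \(\mathbb C\) onto the closed disc of radius \(R\) centred at \(0\). It is \(1\)-Lipschitz and satisfies \({\rm Re}\big((\Pi a-\Pi b)\overline{(a-b)}\big)\geq 0\). Put
\[
\tilde g_n\coloneqq\Pi\circ g_n,\qquad J^i_n\coloneqq\int_\Gamma\tilde g_n(\gamma_{t_i})\,\xi(\gamma)^{-n}\,\d\ppi(\gamma)\quad\text{for }i=0,1.
\]
By \eqref{eq:increment}, the integrand of \(J_n^1-J_n^0\) has non-negative real part. By \eqref{eq:gn}, it equals \(2\varepsilon\) on a set of measure at least \(\ppi(\Gamma)/2\). Therefore \(|J^0_n|+|J^1_n|\geq\varepsilon\,\ppi(\Gamma)>0\) for all \(n\). We will contradict this by proving that
\begin{equation}\label{eq:goal}
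\lim_{M\to\infty}\frac1M\sum_{n=1}^M|J^i_n|=0\quad\text{for }i=0,1.
\end{equation}

\textbf{Step 3: vertical curves.} Let \(S\) be the set of pairs \((\sigma,s)\) such that \(\sigma\) is regular, \(\Phi\circ\sigma\) is differentiable at \(s\), and
\[
|(u\circ\sigma)'(s)|>2|(f\circ\sigma)'(s)|.
\]
For a test plan \(\ppi'\), put \(\nu_{\ppi'}\coloneqq\e_\#\big(\1_S(\ppi'\otimes\Leb)\big)\ll\mm\). If a Borel set \(A'\subseteq A\) is null for all these measures, then \(|Du|\leq 2|Df|\) a.e.\ on \(A'\) by (T1) and (T2). In view of \eqref{eq:indep}, this forces \(\mm(A')=0\). By exhaustion, countably many of the sets \(\{\d\nu_{\ppi'}/\d\mm>0\}\) cover almost all of \(A\). A countable convex combination of test plans is a test plan if its coefficients decay fast enough. We can thus fix a single test plan \(\ppi'\) with \(\mm|_A\ll\nu_{\ppi'}\).

Fix \(i\in\{0,1\}\), and let \(\nu\coloneqq(\e_{t_i})_\#(\ppi|_\Gamma)\ll\mm|_A\). Disintegrate \(\ppi|_\Gamma=\int\ppi_x\,\d\nu(x)\) with respect to \(\e_{t_i}\). Choose a Borel density \(\vartheta\) of \(\nu\) with respect to \(\nu_{\ppi'}\) such that \(\ppi_x\) is concentrated on \(\Gamma\cap\e_{t_i}^{-1}(x)\) whenever \(\vartheta(x)>0\). Define measures on \([0,1]\times\Gamma\) by
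\[
\d\Lambda_\sigma(s,\gamma)\coloneqq\1_S(\sigma,s)\,\vartheta(\sigma_s)\,\d\ppi_{\sigma_s}(\gamma)\,\d s.
\]
Their total masses have \(\ppi'\)-integral \(\ppi(\Gamma)\), and
\begin{equation}\label{eq:K}
J^i_n=\int K_n(\sigma)\,\d\ppi'(\sigma),\qquad K_n(\sigma)\coloneqq\int\tilde g_n(\sigma_s)\,\xi(\gamma)^{-n}\,\d\Lambda_\sigma(s,\gamma).
\end{equation}

\textbf{Step 4: absence of atoms.} Fix a regular curve \(\sigma\) for which \(\Lambda_\sigma\) is finite. We claim that the image of \(\Lambda_\sigma\) under \((s,\gamma)\mapsto\xi(\gamma)\) has no atoms.

Suppose that \(\xi_0\) is an atom. Then there is a Borel set \(T\subseteq\{s:(\sigma,s)\in S\}\) with \(\Leb(T)>0\) such that, for each \(s\in T\), some \(\gamma^s\in\Gamma\) satisfies \(\gamma^s_{t_i}=\sigma_s\) and \(\xi(\gamma^s)=\xi_0\). We need no measurability of \(s\mapsto\gamma^s\). Let \(I_i\) be the interval with endpoints \(t_*\) and \(t_i\), and consider the finite signed measures
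\[
\mu_s\coloneqq(\Phi\circ\gamma^s)_\#\big((f\circ\gamma^s)'\,\Leb|_{I_i}\big)
\]
on \(\R^2\). With a sign that depends only on \(i\), we have
\[
w_k(\sigma_s)-w_k(\gamma^s_{t_*})=\pm\int\psi_k\,\d\mu_s.
\]
The numbers \(w_k(\gamma^s_{t_*})\) are determined by \(\xi_0\), so they do not depend on \(s\). Fixing \(s_0\in T\), we deduce that
\[
\int\psi_k\,\d(\mu_s-\mu_{s_0})=\pm\int_{s_0}^s\psi_k(\Phi(\sigma_r))\,(f\circ\sigma)'(r)\,\d r\quad\text{for all }k.
\]
Since \((\psi_k)_k\) is dense in \(C_0(U)\), one finite measure dominates all the \(\mu_s\) on \(U\):
\begin{equation}\label{eq:domination}
|\mu_s|\leq\lambda\coloneqq|\mu_{s_0}|+(\Phi\circ\sigma)_\#\big(|(f\circ\sigma)'|\,\Leb|_{[0,1]}\big)\quad\text{on }U,\text{ for every }s\in T.
\end{equation}
Write \(x(s)\coloneqq\Phi(\sigma_s)\), and consider the truncated horizontal cones
\[
C(s,r)\coloneqq\big\{a\in\R^2\;\big|\;|a_2-x_2(s)|\leq|a_1-x_1(s)|\leq r\big\}.
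\]
Let \(s\in T\) and \(0<r\leq\kappa\). Then \(C(s,r)\subseteq U\) by \eqref{eq:ends}. By \eqref{eq:cone} at time \(t_i\), the measure \(\mu_s\) is concentrated on \(C(s,\infty)\). Its first marginal is the Lebesgue measure on an interval of length at least \(4\kappa\) having \(x_1(s)\) as an endpoint. Thus \(\mu_s(C(s,r))=r\), and \eqref{eq:domination} gives
\begin{equation}\label{eq:density}
\lambda(C(s,r))\geq r\quad\text{for all }s\in T\text{ and }r\in(0,\kappa].
\end{equation}

On the other hand, \(|x_2'|>2|x_1'|\) on \(T\). Hence there are \(c>0\) and a compact set \(T'\subseteq T\) of positive measure such that
\begin{equation}\label{eq:vertical}
|x_2(s)-x_2(s')|\geq\max\big\{2|x_1(s)-x_1(s')|,\,c|s-s'|\big\}\quad\text{for all }s,s'\in T'.
\end{equation}
For \(a\in\R^2\), put \(m_r(a)\coloneqq r^{-1}\Leb(\{s\in T':a\in C(s,r)\})\). By \eqref{eq:vertical}, we have \(m_r\leq 2/c\). If \(a\) lies outside the compact set \(x(T')\), then \(m_r(a)=0\) for small \(r\). If \(a=x(s')\) with \(s'\in T'\), then \eqref{eq:vertical} shows that \(s'\) is the only \(s\in T'\) with \(a\in C(s,r)\), so \(m_r(a)=0\) again. By \eqref{eq:density}, Fubini's theorem and dominated convergence,
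\[
\Leb(T')\leq\frac1r\int_{T'}\lambda(C(s,r))\,\d s=\int m_r\,\d\lambda\to 0\quad\text{as }r\searrow 0.
\]
This is absurd, and the claim follows.

\textbf{Step 5: conclusion.} Wiener's lemma states that \(\frac1M\sum_{n=1}^M|\hat\mu(n)|^2\to 0\) for every atomless complex measure \(\mu\) on \(\mathbb S^1\). For \(\sigma\) as in Step 4, it yields
\begin{equation}\label{eq:Wiener}
\frac1M\sum_{n=1}^M\bigg|\int g(s)\,\xi(\gamma)^{-n}\,\d\Lambda_\sigma(s,\gamma)\bigg|\to 0\quad\text{for every }g\in C([0,1];\mathbb C).
\end{equation}
The functions \(\tilde g_n\circ\sigma\) are absolutely continuous and bounded by \(R\), with \(|(\tilde g_n\circ\sigma)'|\leq|(f\circ\sigma)'|\). By the Arzel\`a--Ascoli theorem, they form a totally bounded subset of \(C([0,1];\mathbb C)\). Applying \eqref{eq:Wiener} to the members of arbitrarily fine finite nets, we get \(\frac1M\sum_{n=1}^M|K_n(\sigma)|\to 0\). Finally, \(|K_n(\sigma)|\) is at most \(R\) times the mass of \(\Lambda_\sigma\). So \eqref{eq:goal} follows from \eqref{eq:K} by dominated convergence.
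\end{proof}

\section{Contractive projections}\label{sec:proj}
We treat two cases together.
\begin{itemize}
\item In the \textbf{Sobolev case}, \(\WW\coloneqq W^{1,p}_\sfN(\X)\) for a monotone norm \(\sfN\), rescaled so that \(\sfN(0,1)=1\).
\item In the \textbf{Dirichlet case}, \(\WW\coloneqq D^{1,p}(\X)\) is assumed to be complete. We then write \(\sfN(a,b)\coloneqq b\) and ignore the first argument.
\end{itemize}
Let \(j\colon W^{1,p}(\X)\to\WW\) be the natural map and \(j''\) its second adjoint. We fix a contractive projection \(P\) from \(\WW''\) onto \(\WW\). Our goal is to show that \(Pj''\) vanishes on \(\ZZ\).

\subsection{Majorants}
\begin{definition}[Majorant]\label{def:majorant}
A function \(G\in L^p(\mm)^+\) is a \textbf{majorant} of \(z\in\ZZ\) if there is a bounded net \((u_\alpha)_\alpha\subseteq W^{1,p}(\X)\) such that
\begin{equation}\label{eq:majorant}
u_\alpha\to z\text{ weakly}^*,\qquad\|u_\alpha\|_p\to 0,\qquad\|(|Du_\alpha|-G)^+\|_p\to 0.
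\end{equation}
\end{definition}

\begin{lemma}\label{lem:majorant}
Every \(z\in\ZZ\) has a majorant. Moreover, let \(\tilde Q\) be a linear projection on \(\M\) with reflexive range, such that \(\|\omega\|_p^p=\|\tilde Q\omega\|_p^p+\|\omega-\tilde Q\omega\|_p^p\) for all \(\omega\). Then, for any majorant \(G\) of \(z\), the net in \eqref{eq:majorant} can be chosen so that \(\|\tilde Q\,\d u_\alpha\|_p\to 0\).
\end{lemma}
\begin{proof}
For the first claim, take \(\tilde Q=0\), a bounded net \(u_\alpha\to z\) given by Goldstine's theorem, and \(g_\alpha\coloneqq|Du_\alpha|\). For the second, take a net as in \eqref{eq:majorant} and \(g_\alpha\coloneqq\max\{G,|Du_\alpha|\}\). In both cases \(u_\alpha\rightharpoonup 0\) in \(L^p(\mm)\), because \(z\) annihilates every \(L_g\). Along a subnet, \(g_\alpha\rightharpoonup G\) and \(\tilde Q\,\d u_\alpha\rightharpoonup\eta\) for some \(\eta\) in the range of \(\tilde Q\); in the first case, this defines \(G\).

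Let \(C\coloneqq\sup_\alpha\|u_\alpha\|_{W^{1,p}(\X)}\), and apply Remark \ref{rmk:Mazur} to the convex set
\[
\big\{(u,u,g,\tilde Q\,\d u)\;\big|\;\|u\|_{W^{1,p}(\X)}\leq C,\ g\geq|Du|\big\}\subseteq W^{1,p}(\X)''\times L^p(\mm)\times L^p(\mm)\times\M.
\]
We obtain a new net satisfying \eqref{eq:majorant}, with \(\tilde Q\,\d u_\alpha\to\eta\) strongly. For \(t>1\), Lemma \ref{lem:lsc} gives
\[
t^p\|\eta\|_p^p\leq\liminf_\alpha\|\d u_\alpha-t\eta\|_p^p\leq(t-1)^p\|\eta\|_p^p+C^p.
\]
Since \(p>1\), letting \(t\to\infty\) shows that \(\eta=0\).
\end{proof}

Now fix \(z\in\ZZ\) and a majorant \(G\) of \(z\). With \(Q\) as in Lemma \ref{lem:Q}, define the local functionals
\[
\mathcal R_\phi(\omega)\coloneqq\int|Q\omega|^p+\big(|Q^\perp\omega|+|\phi|G\big)^p\,\d\mm\quad\text{for }\phi\in L^\infty(\mm).
\]

\begin{lemma}\label{lem:F}
There is a linear map \(L^\infty(\mm)\ni\phi\mapsto F_\phi\in\WW\) such that \(F_1=Pj''z\) and
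\begin{equation}\label{eq:main}
\sfN\big(\|h+F_\phi\|_p,\|\d h+\d F_\phi\|_p\big)\leq\sfN\big(\|h\|_p,\mathcal R_\phi(\d h)^{1/p}\big)\quad\text{for all }h\in\WW.
\end{equation}
In particular, \(\|F_\phi\|_\WW\leq\|\phi G\|_p\).
\end{lemma}
\begin{proof}
By Lemma \ref{lem:majorant}, we can choose a net as in \eqref{eq:majorant} with \(\|Q\,\d u_\alpha\|_p\to 0\). For \(\phi\in\R+\LIP_{bs}(\X)\), let \(M_\phi\) be the multiplication by \(\phi\) on \(W^{1,p}(\X)\), and put \(F_\phi\coloneqq Pj''M_\phi''z\). Since \(P\) is a contractive projection and the bidual norm is weakly\(^*\) lower semicontinuous,
\[
\|h+F_\phi\|_\WW\leq\|h+j''M_\phi''z\|_{\WW''}\leq\liminf_\alpha\|h+j(\phi u_\alpha)\|_\WW.
\]
We have \(\|\phi u_\alpha\|_p\to 0\), and \(\|\d(\phi u_\alpha)-\phi\,Q^\perp\d u_\alpha\|_p\to 0\) by \eqref{eq:Leibniz}. As \(|Q^\perp\d u_\alpha|\leq|Du_\alpha|\), it follows that \(\limsup_\alpha\|\d h+\d(\phi u_\alpha)\|_p^p\leq\mathcal R_\phi(\d h)\). This proves \eqref{eq:main} for these \(\phi\), and the choice \(h=0\) gives \(\|F_\phi\|_\WW\leq\|\phi G\|_p\).

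The space \(\R+\LIP_{bs}(\X)\) is dense in \(L^p(G^p\mm)\). So the map \(\phi\mapsto F_\phi\) and the inequality \eqref{eq:main} extend by continuity to \(L^p(G^p\mm)\), and in particular to \(L^\infty(\mm)\).
\end{proof}

\subsection{The locality identity}
\begin{proposition}\label{prop:local}
For every \(\phi\in L^\infty(\mm)\), the form \(Q^\perp\d F_\phi\) vanishes on \(\{\phi G=0\}\), and
\[
Q^\perp\d F_\phi=\phi\,Q^\perp\d F_1.
\]
\end{proposition}
\begin{proof}
Let \(B\coloneqq\{\phi G=0\}\) and \(\zeta\coloneqq\1_B\,\d F_\phi\), and define \(\Delta\) as in Lemma \ref{lem:criterion}. Since \(b\leq\sfN(a,b)\leq\sfN(1,0)a+b\) for \(a,b\geq 0\), inequality \eqref{eq:main} implies
\begin{equation}\label{eq:high}
\|\d h+\d F_\phi\|_p\leq\sfN(1,0)\|h\|_p+\mathcal R_\phi(\d h)^{1/p}\quad\text{for all }h\in W^{1,p}(\X).
\end{equation}
Let \(\xi,\eta\in\1_B\M\). Put \((\omega_1,\omega_2,\omega_3)\coloneqq(-\xi,\xi+\eta,\xi-\eta)\) and \((c_1,c_2,c_3)\coloneqq(\frac12,\frac14,\frac14)\). Apply Corollary \ref{cor:osc} to the functionals \(\|\cdot+\d F_\phi\|_p^p\) and \(\mathcal R_\phi\), and insert the resulting functions in \eqref{eq:high}. In the limit we get
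\[
\sum_kc_k\|\omega_k+\zeta\|_p^p\leq\sum_kc_k\|\omega_k+\d F_\phi\|_p^p\leq\sum_kc_k\mathcal R_\phi(\omega_k)=\sum_kc_k\|\omega_k\|_p^p+\|\phi G\|_p^p.
\]
By convexity, \(\Delta(\omega)\leq\|\omega+\zeta\|_p^p-\|\omega\|_p^p\). Hence \(\sum_kc_k\Delta(\omega_k)\leq\|\phi G\|_p^p\). Replacing \((\xi,\eta)\) by \((t\xi,t\eta)\) multiplies the left-hand side by \(t^{p-1}\). Letting \(t\to\infty\), we obtain \eqref{eq:three} for \(\xi,\eta\in\1_B\M\). Since \(\Delta(\omega)=\Delta(\1_B\omega)\), it holds for all \(\xi,\eta\in\M\). Lemma \ref{lem:criterion} now gives \(\zeta\in\mathscr H\), that is, \(\1_BQ^\perp\d F_\phi=0\).

For a Borel set \(E\), the form \(Q^\perp\d F_{\1_E}\) thus vanishes outside \(E\), while \(Q^\perp\d F_{\1_{\X\setminus E}}\) vanishes on \(E\). Their sum is \(Q^\perp\d F_1\), so \(Q^\perp\d F_{\1_E}=\1_EQ^\perp\d F_1\). The identity for general \(\phi\) follows by linearity and uniform approximation.
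\end{proof}

We call a Borel set \(E\) \textbf{proper} if some non-zero form vanishes on \(E\). Since forms are concentrated on the non-atomic set \(\X_0\),
\begin{equation}\label{eq:proper}
\text{if }\M\neq\{0\},\text{ then }\X\text{ is the disjoint union of two proper sets.}
\end{equation}

\begin{proposition}\label{prop:Hilbert}
We have \(Q\,\d F_\phi=0\) for every \(\phi\in L^\infty(\mm)\).
\end{proposition}
\begin{proof}
We may assume \(p=2\) and \(\M\neq\{0\}\). By \eqref{eq:proper}, it suffices to consider those \(\phi\) that vanish outside a fixed proper set \(E\). Choose \(\omega\neq 0\) with \(\1_E\omega=0\), and put \(g\coloneqq G+|Q^\perp\d F_1|\in L^2(\mm)\).

\textbf{Step 1.} We find \(\lambda\in[0,1]\) such that, for all such \(\phi\) and all \(h\in\WW\),
\begin{equation}\label{eq:bilinear}
\mathcal B(h,\phi)\coloneqq\lambda\int hF_\phi\,\d\mm+(1-\lambda)\langle\d h,Q\,\d F_\phi\rangle\leq\int|\phi|\,g\,|Q^\perp\d h|\,\d\mm.
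\end{equation}
In the Dirichlet case we will have \(\lambda=0\), and the first term is omitted.

Given \(b>\|\d h\|_2\), choose \(s>0\) so that \(\omega_\pm\coloneqq\d h\pm s\omega\) satisfy \(\frac12\sum_\pm\|\omega_\pm\|_2^2=b^2\). For \(t>0\), use \eqref{eq:main} with \(t\phi\) and \(h+jh_n\), where \(h_n\) comes from Corollary \ref{cor:osc} with \(\xi=s\omega\) and \(\eta=0\). In the limit,
\begin{equation}\label{eq:low}
\sfN\bigg(\|h+tF_\phi\|_2,\Big(\frac12\sum_\pm\|\omega_\pm+t\,\d F_\phi\|_2^2\Big)^{1/2}\bigg)\leq\sfN\bigg(\|h\|_2,\Big(\frac12\sum_\pm\mathcal R_{t\phi}(\omega_\pm)\Big)^{1/2}\bigg).
\end{equation}
Since \(\omega_\pm=\d h\) on \(E\), Lemma \ref{lem:Q} and Proposition \ref{prop:local} give
\begin{align*}
\frac12\sum_\pm\|\omega_\pm+t\,\d F_\phi\|_2^2&\geq b^2+2t\langle\d h,Q\,\d F_\phi\rangle-2t\int|\phi||Q^\perp\d F_1||Q^\perp\d h|\,\d\mm,\\
\frac12\sum_\pm\mathcal R_{t\phi}(\omega_\pm)&=b^2+2t\int|\phi|\,G\,|Q^\perp\d h|\,\d\mm+t^2\|\phi G\|_2^2.
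\end{align*}
In the Dirichlet case, letting \(t\searrow 0\) yields \eqref{eq:bilinear} with \(\lambda=0\).

In the Sobolev case, \(\sfN\) is differentiable at \((1,\rho)\) for all but countably many \(\rho>0\). Its partial derivatives there are non-negative and not both zero, so
\[
\lambda_\rho\coloneqq\frac{\partial_1\sfN(1,\rho)}{\partial_1\sfN(1,\rho)+\rho^{-1}\partial_2\sfN(1,\rho)}\in[0,1].
\]
Fix a sequence \(\rho_k\to\infty\) of such points along which \(\lambda_{\rho_k}\) converges, and call the limit \(\lambda\). For \(h\neq 0\) and \(k\) large, we may take \(b=\rho_k\|h\|_2\). Expanding \eqref{eq:low} to first order in \(t\) gives \eqref{eq:bilinear} with \(\lambda_{\rho_k}\) in place of \(\lambda\). Now let \(k\to\infty\).

\textbf{Step 2.} By \eqref{eq:bilinear} applied to \(\pm\phi\), for every \(h\in\WW\) there is a unique \(V(h)\in L^1(\mm|_E)\) with \(\mathcal B(h,\phi)=\int_E\phi\,V(h)\,\d\mm\) for all admissible \(\phi\). The map \(V\) is linear, and
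\begin{equation}\label{eq:V1}
|V(h)|\leq g\,|Q^\perp\d h|.
\end{equation}
On the other hand, \(\|F_\phi\|_\WW\leq\|\phi\|_\infty\|G\|_2\). So the definition of \(\mathcal B\) gives a constant \(C\) such that
\begin{equation}\label{eq:V2}
\|V(jk)\|_1\leq C\big(\|k\|_2+\|Q\,\d k\|_2\big)\quad\text{for all }k\in W^{1,2}(\X).
\end{equation}
Fix \(h\in\WW\), and apply Lemma \ref{lem:osc} to the form \(Q^\perp\d h\), obtaining \(h_n\) and \(\theta_n\). Then \(Q\,\d h_n\to 0\), so \(\|V(jh_n)\|_1\to 0\) by \eqref{eq:V2}. Using \eqref{eq:V1} for \(jh_n\mp h\) on the set \(\{\theta_n=\pm1\}\), we also get
\[
|V(jh_n)-\theta_nV(h)|\leq g\,|\d h_n-\theta_nQ^\perp\d h|\to 0\quad\text{in }L^1(\mm|_E).
\]
Hence \(V(h)=0\), and so \(\mathcal B=0\). Choosing \(h=F_\phi\), we find that
\[
\lambda\|F_\phi\|_2^2+(1-\lambda)\|Q\,\d F_\phi\|_2^2=0.
\]
For any \(\lambda\in[0,1]\), this implies \(Q\,\d F_\phi=0\).
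\end{proof}

\subsection{Vanishing of the projection}
\begin{theorem}\label{thm:vanishing}
In both the Sobolev and the Dirichlet case, \(Pj''z=0\) for every \(z\in\ZZ\).
\end{theorem}
\begin{proof}
If \(\M=\{0\}\), then \eqref{eq:majorant} shows that \(z=0\). So assume \(\M\neq\{0\}\), and let \(F\coloneqq Pj''z\). For \emph{every} majorant \(G\) of \(z\), Propositions \ref{prop:local} and \ref{prop:Hilbert} show that
\begin{equation}\label{eq:locality}
\d F_\phi=\phi\,\d F\quad\text{for all }\phi\in L^\infty(\mm),\qquad\d F=0\quad\text{on }\{G=0\}.
\end{equation}
Let \(A\coloneqq\{|DF|>0\}\). By the first identity and Theorem \ref{thm:exact}, the space \(\1_A\M\) is reflexive. Lemma \ref{lem:majorant} with \(\tilde Q\omega\coloneqq\1_A\omega\) then shows that \(\1_{\X\setminus A}G\) is also a majorant of \(z\). For this majorant, the second identity in \eqref{eq:locality} gives \(\d F=0\) on \(A\). Therefore \(\d F=0\), which settles the Dirichlet case.

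In the Sobolev case, we now know that \(\d F_\phi=0\) for all \(\phi\). By \eqref{eq:proper}, it remains to prove that \(f\coloneqq F_{\1_E}\) vanishes whenever \(E\) is proper. Suppose that \(a\coloneqq\|f\|_p>0\). Choose \(\omega\neq 0\) with \(\1_E\omega=0\), so small that \(b\coloneqq\|\omega\|_p\) satisfies \(\sfN(a,b)>\sfN(0,b)\). For \(t>0\), use \eqref{eq:main} with \(\phi=\1_E\) and \(h=tf+h_n\), where \(h_n\) is given by Lemma \ref{lem:osc} for \(t\omega\). Letting \(n\to\infty\), we get
\[
\sfN\big((t+1)a,tb\big)\leq\sfN\Big(ta,\big(t^pb^p+\|G\|_p^p\big)^{1/p}\Big)=\sfN(ta,tb)+o(1)\quad\text{as }t\to\infty.
\]
However, convexity in the first variable gives
\[
\sfN\big((t+1)a,tb\big)-\sfN(ta,tb)\geq\frac{\sfN(ta,tb)-\sfN(0,tb)}{t}=\sfN(a,b)-\sfN(0,b)>0.
\]
This contradiction completes the proof.
\end{proof}

\section{Existence and uniqueness of preduals}\label{sec:main}
\subsection{Sobolev spaces}
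\begin{theorem}[Uniqueness of the predual of \(W^{1,p}(\X)\)]\label{thm:Sob}
For every metric measure space \((\X,\sfd,\mm)\), every \(p\in(1,\infty)\), and every monotone norm \(\sfN\), the following hold.
\begin{itemize}
\item[\rm i)] There is exactly one contractive projection from \(W^{1,p}_\sfN(\X)''\) onto \(W^{1,p}_\sfN(\X)\).
\item[\rm ii)] \(W^{-1,q}_{pd}(\X)\), with the norm induced by \(W^{1,p}_\sfN(\X)'\), is the strongly unique predual of \(W^{1,p}_\sfN(\X)\).
\end{itemize}
\end{theorem}
\begin{proof}
The unit ball of \(W^{1,p}_\sfN(\X)\) is convex, and it is closed in \(L^p(\mm)\) by (S3). It is therefore weakly closed in \(L^p(\mm)\), and hence closed in the weak\(^*\) topology given by Theorem \ref{thm:existence}. By the bipolar theorem, \(W^{-1,q}_{pd}(\X)\) is a concrete predual of \(W^{1,p}_\sfN(\X)\). In particular, a contractive projection exists.

By Theorem \ref{thm:vanishing}, every contractive projection vanishes on \(\ZZ\). Since \(W^{1,p}(\X)''=W^{1,p}(\X)\oplus\ZZ\), this proves i). Item ii) follows as explained in Section \ref{ss:preduals}.
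\end{proof}

On bounded sets, the weak\(^*\) topology is the weak topology of \(L^p(\mm)\). We thus obtain the following automatic continuity property.

\begin{corollary}
Let \((\X_i,\sfd_i,\mm_i)\) be metric measure spaces and \(p_i\in(1,\infty)\), for \(i=1,2\). Let \(T\colon W^{1,p_1}(\X_1)\to W^{1,p_2}(\X_2)\) be a surjective linear isometry for some monotone norms. If \((f_n)_n\) is bounded in \(W^{1,p_1}(\X_1)\) and \(f_n\rightharpoonup f\) in \(L^{p_1}(\mm_1)\), then \(Tf_n\rightharpoonup Tf\) in \(L^{p_2}(\mm_2)\).
\end{corollary}

\subsection{Dirichlet spaces}
Here \(j\colon W^{1,p}(\X)\to D^{1,p}(\X)\) is the natural map.

\begin{theorem}[Uniqueness of the predual of \(D^{1,p}(\X)\)]\label{thm:Dir}
For every metric measure space and every \(p\in(1,\infty)\), the space \(D^{1,p}(\X)\) has an isometric predual if and only if it is complete. In that case there is exactly one contractive projection from \(D^{1,p}(\X)''\) onto \(D^{1,p}(\X)\), and the strongly unique predual is
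\[
\mathbb Y\coloneqq\big\{L\in D^{1,p}(\X)'\;\big|\;L\circ j\in W^{-1,q}_{pd}(\X)\big\}.
\]
\end{theorem}
\begin{proof}
Dual spaces are complete. Conversely, assume that \(\WW\coloneqq D^{1,p}(\X)\) is complete.

\textbf{Step 1.} We show that \(\WW+j''\ZZ\) is norm dense in \(\WW''\). Fix \(\Omega\in\WW''\) and \(\varepsilon>0\). As in Lemma \ref{lem:majorant}, Goldstine's theorem and Remark \ref{rmk:Mazur} give \(G\in L^p(\mm)^+\) and a bounded net \((f_\alpha)_\alpha\subseteq\WW\) such that \(f_\alpha\to\Omega\) weakly\(^*\) and \(\|(|Df_\alpha|-G)^+\|_p\to 0\).

Apply Lemma \ref{lem:primitives} to \(\d\colon\WW\to\M\) and \(\nu=G^p\mm\). We obtain \(R>0\) and representatives \(f_\alpha\in D^{1,p}_\mm(\X)\) such that \(\|\1_{\{|f_\alpha|\geq R\}}G\|_p\leq\varepsilon\) for all \(\alpha\). Let \(g_\alpha\) be the truncation of \(f_\alpha\) at the levels \(\pm R\). Along a subnet, \(g_\alpha\) converges weakly\(^*\) in \(L^\infty(\mm)\) to some \(g\). By Mazur's lemma in \(L^2(\tilde\mm)\times L^p(\mm)\) and (S3), we have \(g\in D^{1,p}_\mm(\X)\) and \(|Dg|\leq G\).

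Choose \(\chi\in\LIP_{bs}(\X)\) with \(0\leq\chi\leq 1\) and \(\|(1-\chi)G\|_p\leq\varepsilon\). The functions \(u_\alpha\coloneqq\chi(g_\alpha-g)\) are bounded in \(W^{1,p}(\X)\) and weakly null in \(L^p(\mm)\). So a subnet converges weakly\(^*\) to some \(z\in\ZZ\). We have
\[
\d f_\alpha-\d g-\d u_\alpha=\d(f_\alpha-g_\alpha)+(1-\chi)\,\d(g_\alpha-g)-(g_\alpha-g)\,\d\chi.
\]
The norms of the first two terms on the right have upper limits at most \(\varepsilon\) and \(2\varepsilon\). The last term is weakly null in \(\M\), because \(g_\alpha-g\) is weakly null in \(L^p(|D\chi|^p\mm)\). Every functional on \(\WW\) extends to \(\M\) with the same norm, so \(\|\Omega-g-j''z\|_{\WW''}\leq 3\varepsilon\).

By Theorem \ref{thm:vanishing} and this density, there is at most one contractive projection from \(\WW''\) onto \(\WW\).

\textbf{Step 2.} We show that the closed subspace \(\mathbb Y\) is a concrete predual. By Lemma \ref{lem:lsc}, the seminorms
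\[
n_k(f)\coloneqq\inf_{h\in W^{1,p}(\X)}\big(\|\d f+\d h\|_p+k\|h\|_p\big)
\]
increase to \(\|f\|_\WW\) as \(k\to\infty\). Given \(f\) and \(k\), the Hahn--Banach theorem provides a linear functional \(L\) on \(\WW\) with \(|L|\leq n_k\) and \(L(f)=n_k(f)\). Then \(\|L\|\leq 1\) and \(|L(jh)|\leq k\|h\|_p\). Thus \(L\circ j=L_g\) for some \(g\in L^q(\mm)\), and \(L\in\mathbb Y\).

It follows that the evaluation map \(\WW\to\mathbb Y'=\WW''/\mathbb Y^\perp\) is an isometry, so its range is closed. The range is also dense, by Step 1 and the inclusion \(j''\ZZ\subseteq\mathbb Y^\perp\). Hence \(\mathbb Y\) is a concrete predual, and Step 1 gives the uniqueness statements.
\end{proof}

\subsection{The exponent \texorpdfstring{\(p=1\)}{p=1}}\label{ss:p=1}
We use the following theorem \cite{Hay,Rod}: if the set of extreme points of the unit ball of a dual Banach space is norm separable, then the ball is the norm-closed convex hull of that set.

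\begin{theorem}[Preduals of \(W^{1,1}(\X)\)]\label{thm:p=1}
For every metric measure space and every monotone norm \(\sfN\), the space \(W^{1,1}_\sfN(\X)\) has an isometric predual if and only if \(\mm\) is purely atomic. In that case the predual is unique up to isometry if and only if \(\mm\) has finitely many atoms. The space \(D^{1,1}(\X)\) has an isometric predual only if it is \(\{0\}\).
\end{theorem}
\begin{proof}
Let \(\mathbb K\coloneqq\{f\in W^{1,1}(\X):|Df|=0\}\). This is a closed subspace whose norm is a multiple of \(\|\cdot\|_1\), so it is separable. If \(W^{1,1}(\X)=\mathbb K\), then \(W^{1,1}(\X)\) is complete and dense in \(L^1(\mm)\), and hence equal to it.

If \(\mm\) is purely atomic, then \(W^{1,1}(\X)=\mathbb K\) by (S2). So \(W^{1,1}_\sfN(\X)\) is isometric to the \(\ell^1\)-space over the countable set of atoms. If this set is finite, the predual is unique. If it is infinite, then \(c_0\) and \(c\) are non-isometric preduals.

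For the converse, we first show that every extreme point \(f\) of the unit ball belongs to \(\mathbb K\). Otherwise, \(f_\#(|Df|\mm)\) is a non-zero absolutely continuous measure on \(\R\), so it charges three disjoint intervals \(I_1,I_2,I_3\). Put \(f_k\coloneqq\int_0^f\1_{I_k}(t)\,\d t\), and \(f_c\coloneqq\sum_kc_kf_k\) for \(c\in[-1,1]^3\). Since \(1\pm\sum_kc_k\1_{I_k}\geq 0\), we have
\[
\|f\pm f_c\|_1=\|f\|_1\pm\sum_kc_k\|f_k\|_1,\qquad\|\d(f\pm f_c)\|_1=\|\d f\|_1\pm\sum_kc_k\|\d f_k\|_1.
\]
Some \(c\neq 0\) makes both sums vanish. Then \(f\pm f_c\) lie in the unit ball and \(\d f_c\neq 0\), contradicting extremality.

If \(W^{1,1}_\sfN(\X)\) is isometric to a dual space, the theorem quoted above now shows that it is the closed span of the extreme points of its ball. Hence \(W^{1,1}(\X)=\mathbb K=L^1(\mm)\). The extreme points of the ball of \(L^1(\mm)\) are multiples of characteristic functions of atoms, so \(\mm\) is purely atomic.

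Finally, the second displayed identity alone shows that the unit ball of a non-trivial \(D^{1,1}(\X)\) has no extreme points. The last claim follows from the Krein--Milman theorem.
\end{proof}

\subsection{Isomorphic preduals}
Theorem \ref{thm:Sob} has no analogue for isomorphic preduals.

\begin{proposition}\label{prop:example}
There is a compact metric measure space such that, for every \(p\in(1,\infty)\), the space \(W^{1,p}(\X)\) is isomorphic both to the dual of a separable Banach space and to the dual of a non-separable one.
\end{proposition}
\begin{proof}
Let \((e_n)_{n\geq 1}\) be a normalised Schauder basis of \(\mathbb B\coloneqq C([0,1])\). Set
\[
\X\coloneqq\Big\{\sum_n2^{-n}t_ne_n\;\Big|\;t_n\in[-1,1]\Big\}\subseteq\mathbb B,
\]
and let \(\mm\) be the probability measure under which the \(t_n\) are independent and uniform.

Let \(v\) be in the linear span of the basis. By the theorems of Rademacher and Fubini, every Lipschitz function \(f\) has a directional derivative \(\partial_vf\) at \(\mm\)-a.e.\ point, and it depends linearly on \(v\). This defines a Lipschitz derivation with \(|\partial_v|\leq\|v\|_{\mathbb B}\). Integrating in each \(t_n\) shows that its divergence is a finite measure. By \cite[Theorem 5.14]{AILP2}, such derivations extend linearly to \(W^{1,p}(\X)\) with the same pointwise norm, so \(|\partial_vf|\leq\|v\|_{\mathbb B}|Df|\). Therefore
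\[
(Sf)(v)\coloneqq\int\partial_vf\,\d\mm
\]
defines a bounded operator \(S\colon W^{1,p}(\X)\to\mathbb B'\). Restricting linear functionals to \(\X\) gives a bounded right inverse of \(S\). Hence \(W^{1,p}(\X)\) contains a complemented copy of \(\mathbb B'\), and so also of the space \(\ell^1([0,1])\) of atomic measures. The latter is isomorphic to its square. Consequently,
\[
W^{1,p}(\X)\cong W^{1,p}(\X)\oplus\ell^1([0,1])\cong\big(W^{-1,q}_{pd}(\X)\oplus c_0([0,1])\big)'.
\]
The space \(c_0([0,1])\), over the discrete index set \([0,1]\), is not separable. On the other hand, \(W^{-1,q}_{pd}(\X)\) is separable by Theorem \ref{thm:existence}.
\end{proof}

\begin{remark}\label{rmk:criteria}{\rm
In this example, the functional \(f\mapsto(Sf)(v)\) belongs to \(W^{-1,q}_{pd}(\X)\) by \cite[Theorem 6.11]{AILP2}, and its norm is comparable to \(\|v\|_{\mathbb B}\). So the predual contains an isomorphic copy of \(C([0,1])\). In particular, it fails the Radon--Nikod\'ym property. It is not \(L\)-embedded either, since it is not weakly sequentially complete.
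}\end{remark}

\section{Bibliographical notes}\label{sec:notes}
\subsection*{Preliminaries}
The Sobolev calculus used here is that of \cite{AILP1,AILP2}, and the cotangent module is due to Gigli \cite{Gig}. The correspondence between preduals and contractive projections with weakly\(^*\) closed kernel goes back to Dixmier \cite{Dix}. Proving uniqueness of the predual through uniqueness of the projection is a standard strategy; see Godefroy's survey \cite{God}. We took the term `concrete predual' from \cite{ACV}.

\subsection*{Oscillations in the cotangent module}
Lemma \ref{lem:osc} and Corollary \ref{cor:osc} adapt the sawtooth and lamination constructions of the calculus of variations \cite{Dac}. For \(p=2\), the elements of \(\mathscr H\) are the \(L^2\)-summand vectors of \(\M\). That they form a Hilbertian summand is known for every real Banach space; see \cite{AGP}. We included a proof because we also need the module property.

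\subsection*{Modules of exact forms}
Detecting independence of differentials along curves, as in Steps 1 and 3 of Theorem \ref{thm:exact}, is in the spirit of Eriksson-Bique and Soultanis \cite{EBS}. The remaining steps obstruct writing certain functions of a curve as differences of functions of its endpoints. This is related to the classical description of extreme couplings by sums of functions of the two coordinates \cite{Lin}.

\subsection*{Existence and uniqueness of preduals}
The existence of a predual of \(W^{1,p}(\X)\) for \(p\in(1,\infty)\) is due to \cite{AS,AILP2}, and Pasqualetto and Taipalus \cite{PT} gave a different construction. Pasqualetto \cite{Pas} constructed preduals of metric BV spaces and observed that they may fail to exist when the space coincides with \(L^1(\mm)\). We do not address the uniqueness question for BV spaces raised there. The decomposition by levels in Theorem \ref{thm:p=1} is the usual coarea argument for extreme points. The cube in Proposition \ref{prop:example} is modelled on the known non-reflexive examples, such as \cite[Proposition 44]{ACD}.

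\section*{Main notation}
\begin{tabular}{ll}
\(\M\) & Cotangent module \(L^p(T^*\X)\)\\
\(\X_0\) & Complement of the atoms of \(\mm\)\\
\(W^{1,p}_\sfN(\X)\) & Sobolev space with a monotone norm, Definition \ref{def:norms}\\
\(W^{-1,q}_{pd}(\X)\), \(\ZZ\) & The predual in Theorem \ref{thm:existence} and its annihilator\\
\(\mathscr H\), \(Q\) & Hilbertian summand and its projection, Definition \ref{def:H} and Lemma \ref{lem:Q}\\
\(F_\phi\) & Functions associated with a contractive projection, Lemma \ref{lem:F}
\end{tabular}

\end{document}
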